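\documentclass[reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbJ}{\mathbb{J}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
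\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\phu}{\bm{\phi}}
\newcommand{\eu}{\mathbf{e}}
\newcommand{\hu}{\mathbf{h}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the spin Hall equations for light in inhomogeneous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Collingbourne, Oancea and Sbierski on Gaussian wave packets for Maxwell's equations in an inhomogeneous medium. It states that the energy centroid and the first few multipole moments obey a closed system of ordinary differential equations, up to errors of second order in the inverse frequency. Our approximate solution is generated by a single Hertz potential, so no constraints have to be propagated. A virial identity compares the electric and magnetic energies, and a reflection symmetry replaces the stationary phase computations. The hypotheses and error bounds are unchanged. One coefficient is corrected: the quadrupole term in the momentum equation carries a factor $\frac12$.
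\end{abstract}

\tableofcontents

\section{Introduction}

A localised wave of high frequency $\omega$ follows a ray of geometric optics only to leading order. At order $\omega^{-1}$, its motion also depends on its internal structure. For light in a medium of varying refractive index, the two circular polarisations are deflected to opposite sides of the ray. This is the spin Hall effect of light. It was derived in the physics literature by WKB and Berry phase arguments \cite{LZ,OMN} and has been measured \cite{HK,BNKH}; see \cite{Review} for a survey.

Among mathematical treatments, De Nittis and Lein \cite{DNL} obtained corrected ray equations in photonic crystals from an Egorov theorem. For the Schr\"odinger equation, corrections to the motion of wave packets are studied in \cite{OL,WLW,Ohsawa}. The work closest to ours is that of Collingbourne, Oancea and Sbierski \cite{COS}. They proved that, for exact solutions of Maxwell's equations with Gaussian beam initial data, all corrections of order $\omega^{-1}$ to the motion of the energy centroid are governed by a finite system of ODEs. We know of no other proof of their theorem, and the purpose of this paper is to give a simpler one.

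\subsection{Discussion of main results}

Let $\n$ be the refractive index. Let $\bbE$, $\bbX$, $\bbP$, $\bbJ$ and $\bbQ$ be the energy, energy centroid, linear momentum, angular momentum and quadrupole moment of the wave packet. Theorem \ref{MainThm} below, which is \cite[Theorem 3.10]{COS}, determines the time derivatives of these quantities up to $\cO(\omega^{-2})$ on any bounded time interval. We prove it for the same media and the same initial data.

Our statement differs from the printed one in a single coefficient. The momentum equation is
\begin{equation}
 \dot\bbP_i=\bbE\nabla_i\ln\n+\tfrac12\bbQ^{jk}\nabla_i\nabla_j\nabla_k\ln\n+\cO(\omega^{-2}),
\end{equation}
whereas \cite[(3.11b)]{COS} has $1$ in place of $\frac12$. The factor comes from Taylor's formula. It is present in the expansion which opens Step 2 of \cite[Section 7.1]{COS} and is lost in the following display. Appendix \ref{AppCoefficient} gives an example in which the equation without this factor is false.

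Besides the ODE system, \cite{COS} evaluates the initial moments and expresses $\bbJ$ in terms of the polarisation. These are separate propositions, and we do not revisit them.

\subsection{Overview of the proof}

We keep the general strategy of \cite{COS}: compare the solution with a Gaussian beam by an energy estimate, and expand the exact balance laws around the centroid. The three steps which make that proof long are replaced as follows.

\emph{The constraints.} In \cite[Section 4.1 and Appendix C]{COS}, six vector amplitudes are constructed for the two fields, and the divergence constraints are propagated order by order. We set instead
\[
 \eps\hat E=\Re\,\nabla\times(\mu^{-1}\nabla\times Z),\qquad \mu\hat H=\Re\,\nabla\times\dot Z .
\]
Three of Maxwell's four equations then hold identically. The fourth follows from an unconstrained wave equation for $Z$ with scalar principal part, for which two amplitudes suffice. Four terms of a Neumann series show that all the initial data of \cite{COS} have this form, up to an admissible error.

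\emph{Equipartition.} The force exerted by the medium involves $\eps$ and $\mu$ separately. It reduces to an expression in $\n$ because the electric and magnetic energy densities agree weakly up to $\cO(\omega^{-2})$. In \cite[Lemma B.1]{COS}, this comes from a cancellation between explicitly computed subleading terms. We obtain it from a virial identity, without looking at any amplitude.

\emph{The moments.} In \cite{COS}, the moments are evaluated by stationary phase, and the equation for $\dot\bbQ$ requires the third term of that expansion together with a conservation law for the amplitudes. We use only that a rescaled moment is a smooth function of $t$ and $\omega^{-1/2}$ which is even or odd in the second variable. The resulting estimates can be differentiated in time, so the equation for $\dot\bbQ$ follows from the covariance of a Gaussian.

Each of these tools is classical. For Hertz potentials in inhomogeneous media, see Nisbet \cite{Nisbet}. Our phase and amplitudes are built by the usual Gaussian beam method \cite{Ralston,Sbierski}, which was applied to Maxwell's equations by Katchalov \cite{Katchalov}. For the virial approach to the partition of energy, see \cite{Slepyan}. The gain from vanishing odd Gaussian moments is familiar for semiclassical wave packets \cite{LL,Ohsawa}. Our contribution is to combine them in this problem. We prove everything that we use, apart from calculus, basic ODE theory and the well-posedness of Maxwell's equations.

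\subsection{Outline of the paper}

Section \ref{SecPrelim} fixes the notation and records the balance laws, and Section \ref{SecMain} states the theorem. In Section \ref{SecApprox} we construct the approximate solutions and prove their two properties that we need. They are matched to the initial data in Section \ref{SecData} and compared with the exact solution in Section \ref{SecEnergy}. Section \ref{SecProof} derives the ODE system. Appendix \ref{AppRiccati} contains the standard argument for the Riccati equation, and Appendix \ref{AppCoefficient} contains the example mentioned above.

\section{Preliminaries}\label{SecPrelim}

This section sets up the equations and the observables, largely in the notation of \cite{COS}.

\subsection{Notation and conventions}

\begin{itemize}
\item Indices are moved with the Euclidean metric, and repeated indices are summed. The product $a\cdot b=a^ib_i$ is bilinear on $\C^3$, and square roots are taken on the principal branch.
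\item A dot denotes $\partial_t$, and $\nabla$ is the spatial gradient. Integrals without a stated measure are taken over $\R^3$ with respect to $x$, at fixed $t$.
\item The permittivity $\eps$ and the permeability $\mu$ are smooth functions on $\R^3$, bounded above and below by positive constants, and $\n=\sqrt{\eps\mu}\geq1$.
\item All estimates are uniform for $t$ in a fixed interval $[0,T]$.
\end{itemize}

\subsection{Maxwell's equations and the balance laws}

We consider the system
\begin{equation}\label{EqMax}
 \div(\eps E)=0,\qquad \div(\mu H)=0,\qquad \nabla\times H-\eps\dot E=0,\qquad \nabla\times E+\mu\dot H=0 .
\end{equation}
Smooth, compactly supported data which satisfy the first two equations give rise to a unique global smooth solution, whose support spreads with speed at most $1$. The energy, momentum and Lagrangian densities are
\[
 \cE=\tfrac12\big(\eps|E|^2+\mu|H|^2\big),\qquad \cS=\n^2E\times H,\qquad \Lambda=\tfrac12\big(\eps|E|^2-\mu|H|^2\big).
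\]
They satisfy $|\cS|\leq\n\cE$ and $|\Lambda|\le\cE$. For a non-zero solution we define, with $r=x-\bbX(t)$,
\[
 \bbE=\int\cE,\qquad \bbX=\frac1\bbE\int x\,\cE,\qquad \bbP=\int\cS,\qquad \bbJ=\int r\times\cS,\qquad \bbQ^{ij}=\int r^ir^j\cE .
\]
In particular, $\int r\,\cE=0$.

Every vector field $u$ satisfies
\begin{equation}\label{EqVectorId}
 [u\times(\nabla\times u)]_i=\nabla^j\big(\tfrac12|u|^2\delta_{ij}-u_iu_j\big)+u_i\div u .
\end{equation}
Together with \eqref{EqMax}, this gives the local balance laws
\begin{equation}\label{EqLocal}
 \dot\cE+\div(\n^{-2}\cS)=0,\qquad \dot\cS_i=\nabla^j\big(\eps E_iE_j+\mu H_iH_j-\cE\delta_{ij}\big)+\mathsf{k}_i,
\end{equation}
with the force density
\begin{equation}\label{EqForce}
 \mathsf{k}=\tfrac12\big(|E|^2\nabla\eps+|H|^2\nabla\mu\big)=\cE\,\nabla\ln\n+\tfrac12\Lambda\,\nabla\ln(\eps/\mu).
\end{equation}
We integrate by parts and use the symmetry of the stress tensor in \eqref{EqLocal}. It follows that $\bbE$ is constant and that
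\begin{equation}\label{EqBalance}
 \bbE\dot\bbX=\int\n^{-2}\cS,\qquad \dot\bbP=\int\mathsf{k},\qquad \dot\bbJ=\bbP\times\dot\bbX+\int r\times\mathsf{k},\qquad \dot\bbQ^{ij}=\int\n^{-2}(r^i\cS^j+r^j\cS^i).
\end{equation}

\subsection{Optical geometry}

Let $\cH(x,\xi)=\sqrt{\xi\cdot\xi}/\n(x)$. This function is holomorphic in $\xi$ near each non-zero real vector. A \emph{ray} is a real solution $(\gamma(t),p(t))$ of Hamilton's equations for $\cH$, with $p\neq0$. Along a ray, $c=\cH(\gamma,p)>0$ is constant, and
\begin{equation}\label{EqRay}
 \dot\gamma=\nabla_\xi\cH=\frac{p}{c\,\n^2},\qquad \dot p=-\nabla_x\cH=c\,\nabla\ln\n,\qquad |p|=c\,\n,\qquad p\cdot\dot\gamma=c .
\end{equation}
Thus rays exist for all time, and $\gamma$ is a unit speed geodesic of the optical metric $\n^2\delta$. The second derivatives of $\cH$ along the ray are the real matrices
\begin{equation}\label{EqLNR}
\begin{gathered}
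 L_{ij}=\partial_{\xi_i}\partial_{\xi_j}\cH=\frac{\delta_{ij}-\n^2\dot\gamma_i\dot\gamma_j}{c\,\n^2},\qquad
 N_{ij}=\partial_{x^i}\partial_{\xi_j}\cH=-(\nabla_i\ln\n)\,\dot\gamma_j,\\
 R_{ij}=\partial_{x^i}\partial_{x^j}\cH=c\big[(\nabla_i\ln\n)(\nabla_j\ln\n)-\nabla_i\nabla_j\ln\n\big].
\end{gathered}
\end{equation}

\section{Main results}\label{SecMain}

We first restate the class of initial data from \cite[Definition 3.1]{COS}. To shorten the formulas, we write
\begin{equation}\label{EqTheta}
 \Theta_\phi h=\frac{1}{2\n^2\dot\phi}\Big[2(\nabla\phi\cdot\nabla)h+\big(\Delta\phi-\n^2\ddot\phi-\nabla\phi\cdot\nabla\ln\eps\big)h+(h\cdot\nabla\ln\n^2)\nabla\phi\Big].
\end{equation}
For an initial phase $\phu$, which depends on $x$ only, the dotted symbols are defined by
\begin{equation}\label{EqDotted}
 \dot{\phu}=-\cH(x,\nabla\phu),\qquad \ddot{\phu}=-\nabla_\xi\cH(x,\nabla\phu)\cdot\nabla\dot{\phu} .
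\end{equation}

\begin{definition}\label{DefData}
Let $\cK$ be a bounded open neighbourhood of $x_0\in\R^3$. A family $\mathbf E,\mathbf H\in C_0^\infty(\cK,\R^3)$, indexed by $\omega>1$, is called $\cK$-supported Gaussian beam initial data of order $2$ if $\div(\eps\mathbf E)=\div(\mu\mathbf H)=0$ and
\begin{equation}\label{EqData}
\begin{aligned}
 \mathbf E&=\omega^{3/4}\Re\big[(\eu_0+\omega^{-1}\eu_1)e^{\ii\omega\phu}\big]+\cO_{L^2}(\omega^{-2}),\\
 \mathbf H&=\omega^{3/4}\Re\big[(\hu_0+\omega^{-1}\hu_1)e^{\ii\omega\phu}\big]+\cO_{L^2}(\omega^{-2}),
\end{aligned}
\end{equation}
where the profile functions $\phu\in C^\infty(\R^3,\C)$ and $\eu_0,\eu_1,\hu_0,\hu_1\in C_0^\infty(\cK,\C^3)$ have the following properties.
\begin{enumerate}
\item The function $\Im\phu$ is non-negative, vanishes at $x_0$ with positive definite Hessian, and has no other critical point in $\overline{\cK}$. The real vector $\nabla\phu(x_0)$ is non-zero.
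\item We have $\eu_0(x_0)\neq0$ and, as $x\to x_0$,
\begin{subequations}\label{EqRel}
\begin{align}
 \eu_0\cdot\nabla\phu&=\cO(|x-x_0|^6),\label{EqRelE0}\\
 \eu_1\cdot\nabla\phu&=\ii\eps^{-1}\div(\eps\eu_0)+\cO(|x-x_0|^4),\label{EqRelE1}\\
 \hu_0&=-\frac{\nabla\phu\times\eu_0}{\mu\dot{\phu}}+\cO(|x-x_0|^6),\label{EqRelH0}\\
 \hu_1&=\frac{\ii\nabla\times\eu_0-\nabla\phu\times\eu_1}{\mu\dot{\phu}}+\frac{\ii}{\dot{\phu}}\Theta_{\phu}\hu_0+\cO(|x-x_0|^4).\label{EqRelH1}
\end{align}
\end{subequations}
\end{enumerate}
\end{definition}

Given such data, let $(\gamma,p)$ be the ray starting at $(x_0,\nabla\phu(x_0))$, and let $M$ solve
\begin{equation}\label{EqRiccati}
 \dot M+MLM+NM+MN^T+R=0,\qquad M_{ij}(0)=\nabla_i\nabla_j\phu(x_0).
\end{equation}
The solution is global and symmetric, and $\Im M$ stays positive definite (Lemma \ref{LemRiccati}). We set
\[
 A=2\ii\Im M,\qquad \Sigma=\ii A^{-1}=(2\Im M)^{-1}.
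\]

\begin{theorem}\label{MainThm}
Let $(E,H)$ solve \eqref{EqMax} with initial data as in Definition \ref{DefData}, and let $T>0$. Then, on $[0,T]$,
\begin{subequations}\label{EqMain}
\begin{align}
 \dot\bbX^i&=\frac{1}{\bbE\n^2}\bbP^i-\frac{1}{\bbE\n^2}\epsilon^{ijk}\bbJ_j\nabla_k\ln\n-\frac1\bbE\dot\bbQ^{ij}\nabla_j\ln\n\nonumber\\
 &\qquad-\frac{1}{\bbE^2\n^2}\Big[\bbP^i\bbQ^{jk}\nabla_j\nabla_k\ln\n+2\bbP^j\bbQ^{ik}(\nabla_j\ln\n)(\nabla_k\ln\n)\Big]+\cO(\omega^{-2}),\label{EqMainX}\\
 \dot\bbP_i&=\bbE\nabla_i\ln\n+\tfrac12\bbQ^{jk}\nabla_i\nabla_j\nabla_k\ln\n+\cO(\omega^{-2}),\label{EqMainP}\\
 \dot\bbJ_i&=\epsilon_{ijk}\big(\bbP^j\dot\bbX^k+\bbQ^{jl}\nabla_l\nabla^k\ln\n\big)+\cO(\omega^{-2}),\label{EqMainJ}\\
 \dot\bbQ^{ij}&=\ii\omega^{-1}\bbE\frac{d}{dt}(A^{-1})^{ij}+\cO(\omega^{-2}),\label{EqMainQ}
\end{align}
\end{subequations}
with $\n$ and its derivatives taken at $\bbX(t)$. The implied constants are determined by $T$, $\eps$, $\mu$, the profile functions with their domain $\cK$, and the constants in \eqref{EqData}.
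\end{theorem}

\begin{remark}\label{RemLarge}
The centroid is defined only if $\bbE>0$, which we will see is the case for all large $\omega$. It suffices to treat large $\omega$. Indeed, $\bbE$ is bounded by \eqref{EqData}. By \eqref{EqBalance} and the bound on the support, $\bbX$ and $\dot\bbX$ are bounded, while $\bbP,\bbJ,\bbQ$ and their time derivatives are $\cO(\bbE)$. Hence every term in \eqref{EqMain} is bounded, and a bounded range of $\omega$ is covered by enlarging the constants.
\end{remark}

\section{The approximate solutions}\label{SecApprox}

In this section we use only the initial phase $\phu$ and its ray. We write
\[
 y=x-\gamma(t).
\]
For a smooth function of $(t,x)$, the notation $\cO(|y|^k)$ means that its spatial derivatives of order less than $k$ vanish at $y=0$. A derivative in $t$ or $x$ lowers $k$ by at most one.

\subsection{Construction of the phase function}

The following lemma is used for both the phase and the amplitudes.

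\begin{lemma}\label{LemTransport}
Let a vector field $v$, a square matrix $b$ and a source $g$ be smooth and complex-valued near the ray, with $v=\dot\gamma$ at $y=0$. For any smooth initial value $a(0,\cdot)$, there is a smooth $a$ on $[0,T]\times\R^3$ such that
\[
 \dot a+(v\cdot\nabla)a+ba=g+\cO(|y|^6).
\]
If $a(0,\cdot)=0$ and $g=\cO(|y|^k)$ with $k\leq6$, then $a=\cO(|y|^k)$.
\end{lemma}

\begin{proof}
In the coordinates $(t,y)$ the operator is $\partial_t+(v-\dot\gamma)\cdot\nabla_y+b$, which does not lower the order of vanishing at $y=0$. The equation is therefore a linear ODE for the Taylor polynomial of $a$ of degree $5$ in $y$. We solve this ODE and add the Taylor remainder of the initial value, regarded as a function of $y$ alone. In the last statement, the Taylor polynomial of degree $k-1$ solves a homogeneous linear ODE with zero initial value.
\end{proof}

\begin{proposition}\label{PropPhase}
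There is a smooth $\phi$ on $[0,T]\times\R^3$ with $\phi(0,\cdot)=\phu$ and
\begin{equation}\label{EqPhase}
 \phi=\phu(x_0)+p\cdot y+\tfrac12y\cdot My+\cO(|y|^3),\qquad \cR[\phi]:=\dot\phi+\cH(x,\nabla\phi)=\cO(|y|^6).
\end{equation}
\end{proposition}

\begin{proof}
We start from $\phi=\phu(x_0+y)+[p(t)-p(0)]\cdot y+\frac12y\cdot[M(t)-M(0)]y$, which has the required initial value and expansion. Put $\eta=\nabla\phi-p=My+\cO(|y|^2)$. By \eqref{EqRay} and \eqref{EqLNR},
\begin{align*}
 \dot\phi&=-\dot\gamma\cdot(p+\eta)+\dot p\cdot y+\tfrac12y\cdot\dot My,\\
 \cH(x,\nabla\phi)&=\dot\gamma\cdot(p+\eta)-\dot p\cdot y+\tfrac12\big(y\cdot Ry+2y\cdot N\eta+\eta\cdot L\eta\big)+\cO(|y|^3).
\end{align*}
Hence \eqref{EqRiccati} gives $\cR[\phi]=\cO(|y|^3)$. We improve this by Newton's method, using
\[
 \cR[\phi+\psi]=\cR[\phi]+\dot\psi+\nabla_\xi\cH(x,\nabla\phi)\cdot\nabla\psi+\cO(|\nabla\psi|^2).
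\]
Suppose that $\cR[\phi]=\cO(|y|^k)$ with $k\in\{3,4\}$. Lemma \ref{LemTransport} provides $\psi=\cO(|y|^k)$, vanishing at $t=0$, for which the first three terms on the right add up to $\cO(|y|^6)$. Then $\cR[\phi+\psi]=\cO(|y|^{2k-2})$. Two such steps raise the order from $3$ to $4$ to $6$.
\end{proof}

Comparing $\cR[\phi]=\cO(|y|^6)$ and its time derivative with \eqref{EqDotted}, we find
\begin{equation}\label{EqPhaseInitial}
 \dot\phi=\dot{\phu}+\cO(|y|^6),\qquad \ddot\phi=\ddot{\phu}+\cO(|y|^5)\qquad\text{at }t=0 .
\end{equation}
By Taylor's formula, $2\Im\phi=y\cdot G(t,y)y$ for a smooth real symmetric matrix $G$ with $G(t,0)=\Im M(t)$. We fix $\rho,\kappa>0$ such that $G\geq\kappa$ and $\nabla\phi\neq0$ for $|y|\leq2\rho$. We also fix a smooth cut-off $\chi(y)$ which is supported in $|y|\leq\rho$ and equals $1$ near $y=0$.

\subsection{Construction of the Hertz potential}

By a \emph{beam} we mean a finite sum
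\[
 U=\omega^{3/4}\sum_{j\geq0}\omega^{-j}a_j(t,x)\,e^{\ii\omega\phi},
\]
whose scalar or vector \emph{amplitudes} $a_j$ are smooth, independent of $\omega$ and supported in $|y|\le\rho$. We write $U\in\sB_k$ if $a_j=\cO(|y|^{k-2j})$ whenever $2j<k$. Thus $y$ has weight one, $\omega^{-1}$ has weight two, and $\sB_0$ consists of all beams. We use the same notation for functions on the slice $t=0$.

\begin{lemma}\label{LemBeams}
Let $U\in\sB_k$.
\begin{enumerate}
\item We have $\|U(t)\|_{L^2}=\cO(\omega^{-k/2})$.
\item If $f$ is smooth, then $fU$, $\omega^{-1}\dot U$ and $\omega^{-1}\nabla_jU$ belong to $\sB_k$.
\item Modulo $\sB_{k+1}$, we have $fU\equiv f|_{y=0}\,U$ and $\omega^{-1}\nabla_jU\equiv\ii p_jU$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $\omega^{3/2}\int|y|^{2m}e^{-\kappa\omega|y|^2}=\cO(\omega^{-m})$. For the others, note that
$\omega^{-1}\partial(ae^{\ii\omega\phi})=(\ii a\,\partial\phi+\omega^{-1}\partial a)e^{\ii\omega\phi}$ for any first derivative $\partial$. The map $a\mapsto\omega^{-1}\partial a$ raises the weight by at least one. So does multiplication by a function vanishing at $y=0$, such as $\nabla_j\phi-p_j$.
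\end{proof}

For a complex vector field $Z$ we define
\[
 \cC Z=\eps^{-1}\nabla\times(\mu^{-1}\nabla\times Z),\qquad \cW Z=\ddot Z+\cC Z-\nabla(\n^{-2}\div Z),
\]
and we associate with $Z$ the fields
\begin{equation}\label{EqHertz}
 \fE=\cC Z,\qquad \fH=\mu^{-1}\nabla\times\dot Z,\qquad \fF=\nabla\times\cW Z .
\end{equation}
The divergence of a curl and the curl of a gradient vanish. Hence, for every $Z$,
\begin{equation}\label{EqApproxMax}
 \div(\eps\fE)=0,\qquad\div(\mu\fH)=0,\qquad\nabla\times\fH-\eps\dot\fE=0,\qquad\nabla\times\fE+\mu\dot\fH=\fF .
\end{equation}
The gradient term in $\cW$ is included to make its principal part the scalar operator $\partial_t^2-\n^{-2}\Delta$.

\begin{proposition}\label{PropHertz}
For any vector beam $U$ on $t=0$, there is $Z\in\omega^{-2}\sB_0$ with $\omega^2Z|_{t=0}-U\in\sB_4$ and $\cW Z\in\sB_6$. Consequently, $\fE,\fH\in\sB_0$ and $\fF\in\omega\sB_6$, so that $\|\fF(t)\|_{L^2}=\cO(\omega^{-2})$.
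\end{proposition}

\begin{proof}
Near the ray we have $\cW(ze^{\ii\omega\phi})=(\omega^2qz+\omega\cT z+\cW z)e^{\ii\omega\phi}$, where
\[
 q=\n^{-2}\nabla\phi\cdot\nabla\phi-\dot\phi^2,\qquad \cT=2\ii\dot\phi\,(\partial_t+v\cdot\nabla+b),\qquad v=-\frac{\nabla\phi}{\n^2\dot\phi},
\]
and $b$ is a smooth matrix. By \eqref{EqPhase}, we have $q=\cO(|y|^6)$, and $\dot\phi=-c$ and $v=\dot\gamma$ at $y=0$. Using Lemma \ref{LemTransport}, we solve
\[
 \cT z_0=\cO(|y|^6),\qquad \cT z_1+\cW z_0=\cO(|y|^6),
\]
taking the first two amplitudes of $U$ as initial values. Set $Z=\omega^{-5/4}\chi\,(z_0+\omega^{-1}z_1)e^{\ii\omega\phi}$. Near the ray, the first three amplitudes of $\cW Z$ are $qz_0$, $qz_1+\cT z_0$ and $\cT z_1+\cW z_0$. All three are $\cO(|y|^6)$, so $\cW Z\in\sB_6$. The remaining claims follow from Lemma \ref{LemBeams}.
\end{proof}

For such a $Z$, the approximate solution is $\hat E=\Re\fE$, $\hat H=\Re\fH$, and its error term is $\hat F=\Re\fF$. We denote its densities by $\hat\cE$, $\hat\cS$ and $\hat\Lambda$.

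\subsection{Moments of the approximate solutions}

\begin{proposition}\label{PropMoments}
Let $\hat\cD$ be a finite sum of products $\Re U\,\Re V$ of scalar beams, for example $\hat\cE$ or $\hat\cS^i$. Then, for every multi-index $\alpha$,
\begin{equation}\label{EqMoments}
 \int y^\alpha\hat\cD=\cO\big(\omega^{-\lceil|\alpha|/2\rceil}\big),\qquad \int y^jy^k\hat\cD=\omega^{-1}\Sigma^{jk}\int\hat\cD+\cO(\omega^{-2}).
\end{equation}
Both estimates remain valid after any fixed number of differentiations in $t$.
\end{proposition}

\begin{proof}
We have $\Re U\,\Re V=\frac12\Re(UV)+\frac12\Re(U\overline V)$. The product $UV$ contains the factor $e^{2\ii\omega\phi}$. On the support, this factor has modulus at most $1$ and is reproduced by the operator $(2\ii\omega|\nabla\phi|^2)^{-1}\overline{\nabla\phi}\cdot\nabla$. Repeated integration by parts shows that $\int y^\alpha UV$ and its time derivatives decay faster than any power of $\omega$.

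The remaining terms add up to $\omega^{3/2}w(t,y,\omega^{-1})e^{-\omega y\cdot Gy}$, where $w$ is smooth, supported in $|y|\leq\rho$ and polynomial in its last argument. Put $\sigma=\omega^{-1/2}$ and $y=\sigma Y$. Their contribution to $\int y^\alpha\hat\cD$ is then $\sigma^{|\alpha|}I_\alpha(t,\sigma)$, where
\begin{equation}\label{EqI}
 I_\alpha(t,\sigma)=\int_{\R^3}Y^\alpha\,w(t,\sigma Y,\sigma^2)\,e^{-Y\cdot G(t,\sigma Y)Y}\,d^3Y .
\end{equation}
This formula defines a smooth function on $[0,T]\times[-1,1]$, because each derivative of the integrand in $(t,\sigma)$ is bounded by a polynomial in $|Y|$ times $e^{-\kappa|Y|^2}$. The substitution $Y\mapsto-Y$ gives
\[
 I_\alpha(t,-\sigma)=(-1)^{|\alpha|}I_\alpha(t,\sigma).
\]
Therefore $I_\alpha=\cO(\sigma)$ for odd $|\alpha|$, and $I_\alpha=I_\alpha(t,0)+\cO(\sigma^2)$ for even $|\alpha|$. The same holds for all time derivatives. This proves the first estimate. The second follows because, at $\sigma=0$, the weight in \eqref{EqI} is a multiple of the Gaussian $e^{-Y\cdot(\Im M)Y}$, whose covariance matrix is $\Sigma$.
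\end{proof}

\subsection{Equipartition of energy}

\begin{proposition}\label{PropVirial}
For every $f\in C^\infty(\R^3,\R)$, we have $\int f\hat\Lambda=\cO(\omega^{-2})$.
\end{proposition}

\begin{proof}
Let $\Psi=\Re(\mu^{-1}\nabla\times Z)$. By \eqref{EqHertz},
\[
 \dot\Psi=\hat H,\qquad \nabla\times\Psi=\eps\hat E,\qquad \div\Psi=-\Psi\cdot\nabla\ln\mu .
\]
Using $\mu\ddot\Psi=\hat F-\nabla\times\hat E$ and integrating the curl by parts, we obtain the virial identity
\begin{equation}\label{EqVirial}
 2\int f\hat\Lambda=-\frac12\frac{d^2}{dt^2}\int f\mu|\Psi|^2+\int f\,\Psi\cdot\hat F-\int\eps^{-1}\nabla f\cdot\big[\Psi\times(\nabla\times\Psi)\big].
\end{equation}
Now $\omega\Psi$ is the real part of a beam, so $\|\Psi\|_{L^2}=\cO(\omega^{-1})$. The first term on the right is $\cO(\omega^{-2})$, by Proposition \ref{PropMoments} with $\alpha=0$ and $\hat\cD=\omega^2f\mu|\Psi|^2$. The second term is $\cO(\omega^{-3})$. In the third, we insert \eqref{EqVectorId} and the formula for $\div\Psi$, and integrate by parts once. No derivative of $\Psi$ remains, so this term is $\cO(\|\Psi\|_{L^2}^2)=\cO(\omega^{-2})$.
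\end{proof}

\section{Matching the initial data}\label{SecData}

We now choose $U$ in Proposition \ref{PropHertz} so as to reproduce the given data. Only the electric field has to be arranged, because the next lemma then determines the magnetic field.

\begin{lemma}\label{LemRelations}
Let $Z$ be as in Proposition \ref{PropHertz}. At $t=0$, the first two amplitudes $e_0,e_1$ of $\fE$ and $h_0,h_1$ of $\fH$ satisfy the relations \eqref{EqRel}.
\end{lemma}

\begin{proof}
The first two amplitudes of $\omega^{-1}\div(\eps\fE)=0$ give \eqref{EqRelE0} and \eqref{EqRelE1}. Those of $\omega^{-1}(\nabla\times\fE+\mu\dot\fH)\in\sB_6$ give
\begin{equation}\label{EqFaraday}
 \nabla\phi\times e_0+\mu\dot\phi h_0=\cO(|y|^6),\qquad \ii(\nabla\phi\times e_1+\mu\dot\phi h_1)+\nabla\times e_0+\mu\dot h_0=\cO(|y|^4).
\end{equation}
To find $\dot h_0$, we eliminate $\fE$ from \eqref{EqApproxMax}:
\[
 \n^2\ddot\fH-\Delta\fH-\nabla(\fH\cdot\nabla\ln\mu)-\nabla\ln\eps\times(\nabla\times\fH)=\eps\dot\fF\in\omega^2\sB_6 .
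\]
By \eqref{EqTheta}, the coefficient of $\omega\cdot\omega^{3/4}e^{\ii\omega\phi}$ on the left is $\n^2qh_1+2\ii\n^2\dot\phi(\dot h_0-\Theta_\phi h_0)$. Hence $\dot h_0=\Theta_\phi h_0+\cO(|y|^4)$. Inserting this into \eqref{EqFaraday} and using \eqref{EqPhaseInitial} yields \eqref{EqRelH0} and \eqref{EqRelH1}.
\end{proof}

\begin{proposition}\label{PropMatch}
For data as in Definition \ref{DefData}, one can choose $Z$ in Proposition \ref{PropHertz}, depending on the data only through the profile functions, such that $e_0(0,x_0)=\eu_0(x_0)$ and
\[
 \|\mathbf E-\hat E(0)\|_{L^2}+\|\mathbf H-\hat H(0)\|_{L^2}=\cO(\omega^{-2}).
\]
\end{proposition}

\begin{proof}
We work at $t=0$. Define the beams
\[
 V_0=\omega^{3/4}\chi\,(\eu_0+\omega^{-1}\eu_1)e^{\ii\omega\phu},\qquad V_{k+1}=V_k-(c\omega)^{-2}\cC V_k .
\]
Since $\eps\,\cC V_k$ is a curl, we have $\omega^{-1}\div(\eps V_k)=\omega^{-1}\div(\eps V_0)$ for all $k$. This beam lies in $\sB_4$ by \eqref{EqRelE0} and \eqref{EqRelE1}.

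We claim that $V_k\in\sB_k$ for $k\leq4$. Suppose that this holds for some $k\leq3$, and compute modulo $\sB_{k+1}$ with Lemma \ref{LemBeams}. The divergence condition gives $p\cdot V_k\equiv0$, and therefore
\[
 \omega^{-2}\cC V_k\equiv-\n(x_0)^{-2}\,p\times(p\times V_k)\equiv c^2V_k .
\]
Thus $V_{k+1}\in\sB_{k+1}$, which proves the claim.

Apply Proposition \ref{PropHertz} to $U=c^{-2}(V_0+V_1+V_2+V_3)$. The sum telescopes, and modulo $\sB_4$ we find
\[
 \fE\equiv\omega^{-2}\cC U=V_0-V_4\equiv V_0 .
\]
This says that $e_0-\eu_0=\cO(|y|^4)$ and $e_1-\eu_1=\cO(|y|^2)$. By Lemma \ref{LemRelations}, the linear relations \eqref{EqRelH0} and \eqref{EqRelH1} hold for both sets of amplitudes. Subtracting them gives first $h_0-\hu_0=\cO(|y|^4)$ and then $h_1-\hu_1=\cO(|y|^2)$. Hence we also have $\fH\equiv\omega^{3/4}\chi\,(\hu_0+\omega^{-1}\hu_1)e^{\ii\omega\phu}$ modulo $\sB_4$.

Elements of $\sB_4$ are $\cO_{L^2}(\omega^{-2})$, so it remains to remove $\chi$. Any zero of the non-negative function $\Im\phu$ is a critical point. Thus $\Im\phu$ has a positive lower bound on the compact set $\overline\cK\cap\operatorname{supp}(1-\chi)$, and the error caused by $\chi$ is exponentially small.
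\end{proof}

\section{The energy estimate}\label{SecEnergy}

From now on, $(E,H)$ is the solution in Theorem \ref{MainThm}, and $Z$ is chosen as in Proposition \ref{PropMatch}. We fix a closed ball $\Omega$ which contains the ray and the supports of the exact and approximate solutions, for all $t\in[0,T]$ and all $\omega$. By convexity, $\bbX(t)\in\Omega$.

\begin{proposition}\label{PropEnergy}
For $\cD\in\{\cE,\cS^i,\Lambda\}$ and every smooth function $f(t,x)$, we have
\[
 \|\cD-\hat\cD\|_{L^1}=\cO(\omega^{-2}),\qquad \frac{d}{dt}\int f(\cE-\hat\cE)=\cO(\omega^{-2}).
\]
\end{proposition}

\begin{proof}
Let $\tilde\bbE$ be the energy of $(E-\hat E,H-\hat H)$. From \eqref{EqMax} and \eqref{EqApproxMax},
\[
 \frac{d}{dt}\tilde\bbE=-\int(H-\hat H)\cdot\hat F\leq C\omega^{-2}\,\tilde\bbE^{1/2}.
\]
Proposition \ref{PropMatch} gives $\tilde\bbE(0)=\cO(\omega^{-4})$, so $\tilde\bbE=\cO(\omega^{-4})$ on $[0,T]$. The densities are quadratic in the fields, and the fields are bounded in $L^2$. The first estimate thus follows from the Cauchy--Schwarz inequality. For the second, \eqref{EqApproxMax} gives $\partial_t\hat\cE+\div(\n^{-2}\hat\cS)=\hat H\cdot\hat F$, and hence
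\[
 \frac{d}{dt}\int f(\cE-\hat\cE)=\int\Big[\dot f\,(\cE-\hat\cE)+\n^{-2}\nabla f\cdot(\cS-\hat\cS)-f\hat H\cdot\hat F\Big]=\cO(\omega^{-2}).\qedhere
\]
\end{proof}

\section{Moments of exact solutions and proof of the main result}\label{SecProof}

We first transfer the results of Section \ref{SecApprox} to the exact solution. By Propositions \ref{PropVirial} and \ref{PropEnergy},
\begin{equation}\label{EqEquipartition}
 \int f\Lambda=\cO(\omega^{-2})\qquad\text{for every }f\in C^\infty(\R^3,\R).
\end{equation}
By Propositions \ref{PropMoments} and \ref{PropEnergy}, for $\cD\in\{\cE,\cS^i\}$ and $|\alpha|\leq4$,
\begin{equation}\label{EqExactMoments}
 \int y^\alpha\cD=\cO\big(\omega^{-\lceil|\alpha|/2\rceil}\big),\qquad \int y^jy^k\cD=\omega^{-1}\Sigma^{jk}\int\cD+\cO(\omega^{-2}).
\end{equation}
For $\cD=\cE$, these estimates may be differentiated once in $t$.

Taking $\hat\cD=\hat\cE$ in \eqref{EqI}, we see that $\bbE\to I_0(0,0)$ as $\omega\to\infty$. This limit is positive, since $w(0,0,0)\geq\frac14\eps(x_0)|\eu_0(x_0)|^2$. By Remark \ref{RemLarge}, we may therefore assume that $\bbE$ is bounded below. Now
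\[
 \bbX-\gamma=\frac1\bbE\int y\,\cE,\qquad \bbQ^{jk}=\int y^jy^k\cE-\bbE\,(\bbX-\gamma)^j(\bbX-\gamma)^k .
\]
Hence \eqref{EqExactMoments} and its time derivative give
\begin{equation}\label{EqXQ}
 |\bbX-\gamma|+|\dot\bbX-\dot\gamma|=\cO(\omega^{-1}),\qquad \bbQ=\omega^{-1}\bbE\Sigma+\cO(\omega^{-2}),\qquad \dot\bbQ=\omega^{-1}\bbE\dot\Sigma+\cO(\omega^{-2}).
\end{equation}
The next lemma closes the system.

\begin{lemma}\label{LemClosure}
Let $g$ be a function on $\Omega$, possibly depending on $t$ and $\omega$, which is uniformly bounded in $C^4(\Omega)$. Suppose that $g=g_{jk}r^jr^k+\cO(|r|^3)$ as $x\to\bbX$, with $g_{jk}$ independent of $x$. Then, for $\cD\in\{\cE,\cS^i\}$,
\[
 \int g\,\cD=\frac{g_{jk}\bbQ^{jk}}{\bbE}\int\cD+\cO(\omega^{-2}).
\]
\end{lemma}

\begin{proof}
We expand $g$ to third order around $\gamma$ and apply \eqref{EqExactMoments}. Since $\bbX-\gamma=\cO(\omega^{-1})$, we have $g(\gamma)=\cO(\omega^{-2})$ and $\nabla g(\gamma)=\cO(\omega^{-1})$. So the terms of degree $0$, $1$ and $3$ each contribute $\cO(\omega^{-2})$. The remainder contributes at most $C\int|y|^4\cE=\cO(\omega^{-2})$. The quadratic term is $[g_{jk}+\cO(\omega^{-1})]y^jy^k$, and it contributes $\omega^{-1}g_{jk}\Sigma^{jk}\int\cD+\cO(\omega^{-2})$. We conclude with the formula for $\bbQ$ in \eqref{EqXQ}.
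\end{proof}

\subsection{Proof of Theorem \ref{MainThm}}

\begin{proof}
Let $\nu$, $\ell_j$, $\ell_{jk}$ and $\ell_{ijk}$ denote the values at $\bbX(t)$ of $\n^{-2}$ and of the first three derivatives of $\ln\n$. We write $\ell$ for the vector $(\ell_j)$.

\textbf{Step 1: the energy centroid.} We have $\bbJ\times\ell=\int[(\ell\cdot r)\cS-(\ell\cdot\cS)r]$. Together with \eqref{EqBalance}, this gives the exact identity
\begin{equation}\label{EqCentroidId}
 \bbE\dot\bbX-\nu\bbP+\nu\,\bbJ\times\ell+\dot\bbQ\ell=\int\big[\n^{-2}-\nu+(\n^{-2}+\nu)\,\ell\cdot r\big]\cS+\int(\n^{-2}-\nu)\,r\,(\ell\cdot\cS).
\end{equation}
By Taylor's formula, $\n^{-2}=\nu\big[1-2\ell\cdot r+2(\ell\cdot r)^2-\ell_{jk}r^jr^k\big]+\cO(|r|^3)$. The two weights on the right are therefore
\[
 \n^{-2}-\nu+(\n^{-2}+\nu)\,\ell\cdot r=-\nu\ell_{jk}r^jr^k+\cO(|r|^3),\qquad (\n^{-2}-\nu)\,r=-2\nu(\ell\cdot r)\,r+\cO(|r|^3).
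\]
By Lemma \ref{LemClosure}, the right-hand side of \eqref{EqCentroidId} equals
\[
 -\frac\nu\bbE\Big[\ell_{jk}\bbQ^{jk}\,\bbP+2(\ell\cdot\bbP)\,\bbQ\ell\Big]+\cO(\omega^{-2}).
\]
Dividing by $\bbE$ gives \eqref{EqMainX}.

\textbf{Step 2: the linear momentum.} By \eqref{EqForce}, \eqref{EqBalance}, \eqref{EqEquipartition} and $\int r\,\cE=0$,
\[
 \dot\bbP_i=\bbE\,\ell_i+\int\big(\nabla_i\ln\n-\ell_i-\ell_{ij}r^j\big)\cE+\cO(\omega^{-2}).
\]
The weight is $\frac12\ell_{ijk}r^jr^k+\cO(|r|^3)$, so Lemma \ref{LemClosure} gives \eqref{EqMainP}.

\textbf{Step 3: the angular momentum.} The contribution of $\Lambda$ to $\int r\times\mathsf k=\int x\times\mathsf k-\bbX\times\int\mathsf k$ is $\cO(\omega^{-2})$ by \eqref{EqEquipartition}. Using $\int r\,\cE=0$ again, we obtain
\[
 \dot\bbJ_i=\epsilon_{ijk}\bbP^j\dot\bbX^k+\epsilon_{ijk}\int r^j\big(\nabla^k\ln\n-\ell^k\big)\cE+\cO(\omega^{-2}).
\]
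The weight is $r^jr^l\ell_l{}^k+\cO(|r|^3)$, so Lemma \ref{LemClosure} gives \eqref{EqMainJ}.

\textbf{Step 4: the quadrupole moment.} Since $\Sigma=\ii A^{-1}$, equation \eqref{EqMainQ} is the last estimate in \eqref{EqXQ}.

Finally, $Z$ and $\Omega$ depend only on $T$, $\eps$, $\mu$, $\cK$ and the profile functions. The remainders in \eqref{EqData} entered only through their $L^2$ bounds. This gives the stated dependence of the constants.
\end{proof}

\appendix

\section{The Riccati equation}\label{AppRiccati}

For completeness, we include the standard argument \cite{Ralston,Sbierski,COS} which shows that the matrix $A$ in Theorem \ref{MainThm} is defined and invertible.

\begin{lemma}\label{LemRiccati}
The solution of \eqref{EqRiccati} exists for all $t\geq0$, is symmetric, and has positive definite imaginary part.
\end{lemma}

\begin{proof}
Solve the linear system $\dot\Xi=N^T\Xi+L\Pi$, $\dot\Pi=-R\,\Xi-N\Pi$ with $\Xi(0)=\mathrm{Id}$ and $\Pi(0)=M(0)$. The derivative of $\Xi^*\Pi$ is the Hermitian matrix $\Pi^*L\Pi-\Xi^*R\,\Xi$. Hence, for all $t$,
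\[
 \Xi^*\Pi-\Pi^*\Xi=2\ii\Im M(0).
\]
If $\Xi u=0$, this gives $u^*\Im M(0)u=0$, so $u=0$. Thus $M=\Pi\,\Xi^{-1}$ is defined for all $t$, and differentiation shows that it solves \eqref{EqRiccati}. Its transpose solves the same initial value problem, so $M$ is symmetric. The identity above now reads $\Xi^*(\Im M)\Xi=\Im M(0)$, which proves positivity.
\end{proof}

\section{The coefficient in the momentum equation}\label{AppCoefficient}

Choose a medium with $\eps=\mu=\n$ and $\ln\n=1+(x^1)^3$ near $x_0=0$, and let $\phu=x^1+\frac\ii2|x|^2$. Apply Proposition \ref{PropHertz} to $U=\omega^{3/4}\chi\,u\,e^{\ii\omega\phu}$ with $u=(0,1,0)$. Then $e_0(0,0)=\n(0)^{-2}u\neq0$. By \eqref{EqApproxMax} and Lemma \ref{LemRelations}, the pair $(\hat E,\hat H)|_{t=0}$ is initial data in the sense of Definition \ref{DefData}, with $\cK=\{|x|<2\rho\}$. In particular, the Hertz potential produces admissible data directly, without the correction by Bogovskii's operator used in \cite[Section 5]{COS}.

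For these data $\Sigma(0)=\frac12\mathrm{Id}$, so \eqref{EqXQ} gives
\[
 \bbQ^{jk}\nabla_1\nabla_j\nabla_k\ln\n=3\,\bbE\,\omega^{-1}+\cO(\omega^{-2})\qquad\text{at }t=0 .
\]
Since $\bbE$ tends to a positive limit, this term is not $\cO(\omega^{-2})$. Equation \eqref{EqMainP} therefore fails if $\frac12$ is replaced by any other constant.

\end{document}
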